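\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\C{{\mathbb C}}
\newcommand\CF{{\mathcal F}}
\newcommand\CP{{\mathcal P}}
\newcommand\CU{{\mathcal U}}
\newcommand\CI{{\mathcal I}}
\newcommand\CD{{\mathcal D}}
\newcommand\fm{{\mathfrak m}}
\newcommand\fd{{\mathfrak d}}
\newcommand\fa{{\mathfrak a}}
\newcommand\fb{{\mathfrak b}}

\title{Vertex Operators of the KP Hierarchy, Arbitrary Curve Singularities
and Limits of Quasi-Periodic Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vertex operators of the KP hierarchy and their derivatives in the spectral parameter are applied to quasi-periodic solutions. We show that every integral singular curve and every torsion free sheaf of rank one on it is created in this way, and that the resulting solutions are exactly the limits of quasi-periodic solutions of bounded genus. We further determine, for every curve and up to an absolute constant factor, how much additional genus these limits require. Let $g$ be the genus of the normalization and $\sigma$ the sum of $m(m-1)$ over the multiplicities of all infinitely near points. Then genus $g+\sigma$ suffices for all sheaves, while some sheaves need at least $g+\sigma/16$. This can be far larger than the arithmetic genus.
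\end{abstract}

\section{Introduction}
Nakayashiki \cite{N1} proved that the vertex operators of the KP-hierarchy \cite{DJKM} transform a quasi-periodic solution on a non-singular curve $C$ into a solution attached to a torsion free sheaf on a singular curve $C'$. The curve $C'$ is obtained by identifying points of $C$. He suggested that these solutions are limits of quasi-periodic solutions and that, conversely, such limits are described by vertex operators. In this paper we extend his theorem to all curve singularities and prove both statements, with derivatives of vertex operators admitted. Our main problem is then to find the genus of the non-singular curves which are needed in the limit.

We describe the background first. Limits of quasi-periodic solutions along degenerations to nodal curves are computed in \cite{AFMS,I1,I2,Ko1,Ko2}. They are solitons or mixtures of solitons and theta functions. In the other direction, Abenda and Grinevich \cite{AG1,AG2} obtained every regular soliton from a degenerate M-curve whose genus is the dimension of its positroid cell. Theta functions for line bundles on more singular curves are constructed in \cite{ACL,BH}. For an arbitrary curve and sheaf there are two difficulties. A singular curve need not be a limit of non-singular curves \cite{Mum1}, and even if it is, the sheaf need not deform with it. Hence the arithmetic genus of $C'$ is only a lower bound for the genus in question.

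Let $X$ be any integral projective curve and $g$ the genus of its normalization. Set
\[
\sigma(X)=\sum_Q m_Q(m_Q-1),
\]
where $Q$ runs over the singular points of $X$ and of its successive blow-ups, and $m_Q$ is the multiplicity. For a solution $\tau$ let $h(\tau)$ be the least $h$ such that $\tau$ is a limit of quasi-periodic solutions of genus $h$. We prove
\begin{equation}\label{intro}
g+\frac{\sigma(X)}{16}\ \le\ \max_\tau h(\tau)\ \le\ g+\sigma(X),
\end{equation}
where $\tau$ runs over the solutions attached to torsion free sheaves of rank one on $X$. We also prove that $h(\tau)$ does not depend on the moduli of the quasi-periodic background. It follows from (\ref{intro}) that, for singularities of embedding dimension at most $d$, the largest value of $h(\tau)-g$ grows like $\delta^{2-2/d}$, where $g+\delta$ is the arithmetic genus. Limits are taken coefficientwise among complex solutions. We do not discuss reality conditions, and we do not determine the best constants in (\ref{intro}).

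Several of our tools are known. Vertex operators are equivalent to Darboux transformations \cite{N2}, whose effect on the Sato Grassmannian is described in \cite{HL}. Conditions on derivatives at finitely many points are used in \cite{W,Ka}. Theorem \ref{main1} adapts these ideas to quasi-periodic seeds. The main new result is Theorem \ref{main3}, which contains (\ref{intro}). Its upper bound comes from an estimate for the general plane projection of a singularity. Its lower bound is a count of parameters in the manner of \cite{Ia,Mum1}, combined with the Virasoro action on moduli spaces \cite{ADKP,KNTY}.

Section 2 recalls the Sato Grassmannian and its topology, and section 3 states the main theorems. Section 4 collects the properties of singular curves which we need, and section 5 gives examples. The theorems are proved in sections 6 to 8. The proofs for section 4 are in the appendices.

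\section{KP-hierarchy and Sato Grassmannian}
Let $t=(t_1,t_2,\dots)$, $[z]=(z,z^2/2,z^3/3,\dots)$ and $\eta(t,p)=\sum_{j\ge1}t_jp^j$. By a solution we mean a non-zero formal power series $\tau(t)$, considered up to a constant factor, such that
\[
\mathop{\rm Res}_{z=0}\ \tau(t-s-[z])\,\tau(t+s+[z])\,e^{-2\eta(s,z^{-1})}\frac{dz}{z^2}=0 .
\]
We use the vertex operator
\[
Y(z)\tau(t)=e^{\eta(t,z^{-1})}\tau(t-[z]).
\]
It is related to the two-parameter operator used in \cite{N1} by
$Y(q)\tau(t)=e^{\eta(t,p^{-1})}X(q^{-1},p^{-1})\tau(t-[p])$.

Set $V=\C((z))$ and $V(n)=z^{-n}\C[[z]]$. Elements of $V(n)\setminus V(n-1)$ are said to have order $n$. For a subspace $U\subset V$ we write $U(n)=U\cap V(n)$. The Sato Grassmannian UGM consists of the subspaces with $\dim U(n)=n+1$ for all large $n$. In particular no point of UGM is properly contained in another.

\begin{theorem}\label{sato}\cite{SS,KNTY} (see also \cite[\S2]{N1})
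Let $U_\tau$ be the span of the Taylor coefficients of $Y(z)\tau(t)$ in $t$. Then $\tau\mapsto U_\tau$ is a bijection from the set of solutions to UGM. The coefficients of the Schur function expansion of $\tau(-t)$ are the Pl\"ucker coordinates of $U_\tau$.
\end{theorem}

We say that solutions $\tau_\nu$ converge to $\tau$ if, after multiplication by constants, every Taylor coefficient converges. This gives UGM a metrizable topology, which can be described as follows. Let $S$ be the set of orders of the elements of a point $U$. The points having a basis
\begin{equation}\label{chart}
u_r=z^{-r}+\sum_{j\notin S}a_{r,j}z^{-j},\qquad r\in S,
\end{equation}
form a neighborhood $\CU_S$ of $U$, defined by the non-vanishing of one Pl\"ucker coordinate. The $a_{r,j}$ are, up to sign, ratios of Pl\"ucker coordinates to this one, and every such ratio is a polynomial in the $a_{r,j}$. So convergence in $\CU_S$ is convergence of each $a_{r,j}$. Consequently $U_\nu\to U$ if and only if
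\begin{equation}\label{conv}
U_\nu(n)\to U(n)\quad\text{for every $n$ such that $U+V(n)=V$},
\end{equation}
in the sense that suitable bases converge coefficientwise. It is enough to check (\ref{conv}) for large $n$.

A {\it datum} $(X,\CF,p_\infty,z,\phi)$ consists of an integral projective curve $X$, a torsion free sheaf $\CF$ of rank one with $\chi(\CF)=0$, a non-singular point $p_\infty$, a formal coordinate $z$ at $p_\infty$ and a formal trivialization $\phi$ of $\CF$ there. It defines the point
\[
U=zH^0(X\setminus\{p_\infty\},\CF)\subset V
\]
of UGM and hence a solution. We have $U+V(n)=V$ as soon as $n$ is at least the arithmetic genus of $X$. Changes of $z$ and $\phi$ act on UGM by homeomorphisms.

\begin{theorem}\label{mm}\cite{Mum2,Mul}
Let $U\in{\rm UGM}$. Suppose that the ring $A_U=\{f\in V\mid fU\subset U\}$ contains elements of all non-negative orders except exactly $h$ of them. Then $U$ comes from a datum such that $X$ has arithmetic genus $h$ and $X\setminus\{p_\infty\}={\rm Spec}\,A_U$.
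\end{theorem}

\begin{lemma}\label{cont}
Let $X_s$, $|s|<1$, be a flat family of integral projective curves and $\CF_s$ a flat family of torsion free sheaves of rank one with $\chi=0$. Then every solution attached to $(X_0,\CF_0)$ is a limit of solutions attached to $(X_s,\CF_s)$, $s\ne0$.
\end{lemma}

\begin{proof}
After a formal change we may assume that $z$ and $\phi$ converge. Extend $p_\infty,z,\phi$ holomorphically in $s$. For large $n$ we have $H^1(\CF_s(np_\infty))=0$, so the spaces $H^0(\CF_s(np_\infty))$ form a vector bundle. This gives (\ref{conv}).
\end{proof}

\section{Main results}
A solution is called {\it quasi-periodic of genus $g\ge0$} if it comes from a datum $(C,L,p_\infty,z,\phi)$ with $C$ non-singular of genus $g$. Let $\tau_0$ be such a solution and set
\[
H=H^0(C\setminus\{p_\infty\},L),\qquad U_{\tau_0}=zH.
\]
For $N\ge0$ define
\begin{align}
F_N&=z_N^{-N}Y(z_N)\cdots z_2^{-2}Y(z_2)\,z_1^{-1}Y(z_1)\,\tau_0(t)\nonumber\\
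&=\frac{\prod_{i<j}(z_j^{-1}-z_i^{-1})}{z_1\cdots z_N}\,
e^{\sum_j\eta(t,z_j^{-1})}\,\tau_0\Bigl(t-\sum_j[z_j]\Bigr).\label{FN}
\end{align}
We shall see in section 6 that the Taylor coefficients of $F_N$ in $t$ belong to $H^{\otimes N}$. Thus the variables $z_j$ may be moved to arbitrary points $P_j$ of $C\setminus\{p_\infty\}$.

Explicitly, for a suitable $\phi$ we have $\tau_0=e^{q(t)/2}\theta({\mathcal V}t+e)$ \cite{Kr,SW}, and the calculation of \cite[\S3]{N1} gives
\begin{equation}\label{theta}
F_N=e^{q(t)/2}\,\frac{\prod_{i<j}E(P_j,P_i)}{\prod_jE(p_\infty,P_j)^N}\,
e^{\sum_{j,k}t_kr_k(P_j)}\,\theta\Bigl({\mathcal V}t+e-\sum_jI(P_j)\Bigr).
\end{equation}
Here $\theta$ is Riemann's theta function of $C$, $e\in\C^g$, $E$ is the prime form and $I$ is the Abel map based at $p_\infty$. The $r_k$ are the normalized integrals of the second kind. The matrix ${\mathcal V}$ and the form $q(t)=\sum q_{k,j}t_kt_j$ are given by the expansions $I={\mathcal V}[z]$ and $r_k=z^{-k}-\sum_jq_{k,j}z^j/j$.

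Let $\CD$ be the space of linear forms on $H$ of the type
\[
\lambda(f)=\sum_{i,n}b_{i,n}f^{(n)}(P_i),\qquad P_i\in C\setminus\{p_\infty\},
\]
where the sum is finite and derivatives are taken in local coordinates and trivializations. For a subspace $\Lambda\subset\CD$ with basis $\lambda_1,\dots,\lambda_N$ set
\[
\tau_\Lambda(t)=(\lambda_1\otimes\cdots\otimes\lambda_N)F_N,
\qquad
W_\Lambda=\{f\in H\mid\lambda(f)=0\text{ for all }\lambda\in\Lambda\}.
\]

\begin{theorem}\label{main1}
The series $\tau_\Lambda$ is a solution, and $U_{\tau_\Lambda}=z^{N+1}W_\Lambda$.
\end{theorem}

Take $\lambda_j(f)=\sum_{i=1}^l b_{i,j}\,p_if(p_i)$, where the $p_i$ are distinct non-zero values of a convergent coordinate $z$. Then $\tau_\Lambda$ is the solution of \cite{N1} with soliton matrix $(b_{i,j})$, and Theorem \ref{main1} becomes the main theorem of \cite{N1}. Once derivatives are admitted there is a converse.

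\begin{theorem}\label{main2}
The following conditions on a solution $\tau$ are equivalent.

\noindent
(a) $\tau=\tau_\Lambda$ for some quasi-periodic $\tau_0$ and some finite dimensional $\Lambda\subset\CD$.

\noindent
(b) $\tau$ comes from a datum $(X,\CF,p_\infty,z,\phi)$.

\noindent
(c) $\tau$ is a limit of quasi-periodic solutions of bounded genus.
\end{theorem}

Let $\CP_h\subset{\rm UGM}$ be the set of quasi-periodic solutions of genus at most $h$. For $\tau$ as in the theorem let $h(\tau)$ be the least $h$ with $U_\tau\in\overline{\CP_h}$.

Resolve $X$ by blowing up singular points repeatedly. The singular points $Q$ which appear in this process, including those of $X$, are called the infinitely near singular points of $X$. Let $m_Q$ be their multiplicities and $\sigma(X)=\sum_Qm_Q(m_Q-1)$.

\begin{theorem}\label{main3}
Let $X$ be an integral projective curve whose normalization has genus $g$, and let $\tau$ come from a datum $(X,\CF,p_\infty,z,\phi)$.

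\noindent
(i) The number $h(\tau)$ depends only on $g$ and on the completed local rings of $X$ and completed stalks of $\CF$ at the singular points.

\noindent
(ii) For every $\CF$ we have $h(\tau)\le g+\sigma(X)$.

\noindent
(iii) There exists $\CF$ such that
\[
h(\tau)\ \ge\ g+\frac14\sum_Q\Bigl\lfloor\frac{m_Q^2}{4}\Bigr\rfloor\ \ge\ g+\frac{\sigma(X)}{16}.
\]
\end{theorem}

We write the arithmetic genus of $X$ as $g+\delta(X)$.

\begin{corollary}\label{exponent}
For each $d\ge2$ there are constants $c_d,c_d'>0$ with the following properties. If all singular points of $X$ have embedding dimension at most $d$, then every solution attached to $X$ satisfies
\[
h(\tau)\le g+c_d\,\delta(X)^{2-2/d}.
\]
For every $g$ there are such $X$ and $\tau$, with $\delta(X)$ arbitrarily large, for which $h(\tau)\ge g+c_d'\,\delta(X)^{2-2/d}$.
\end{corollary}

The corollary is proved in section 5.

\section{Singular curves created by vertex operators}
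Let $R=H^0(C\setminus\{p_\infty\},{\mathcal O})$. A subalgebra of finite codimension in $R$ is the affine ring of an integral projective curve which has normalization $C$ and is non-singular at $p_\infty$ \cite[Ch.~IV]{Se}. As in \cite{N1} we consider
\[
R_\Lambda=\{f\in R\mid fW_\Lambda\subset W_\Lambda\}
=\{f\in R\mid \lambda(f\,\cdot\,)\in\Lambda\text{ for all }\lambda\in\Lambda\}.
\]
A curve is called seminormal if each singular point is analytically a union of coordinate axes.

\begin{prop}\label{curves}
(i) The ring $R_\Lambda$ has finite codimension in $R$, and $z^{N+1}W_\Lambda$ comes from a datum on the corresponding curve $C_\Lambda$.

\noindent
(ii) The point of any datum $(X,\CF,p_\infty,z,\phi)$ has the form $z^{N+1}W_\Lambda$, where $C$ is the normalization of $X$, $N\le\delta(X)$ and $RW_\Lambda=H$. If $\CF$ is invertible then $C_\Lambda=X$.

\noindent
(iii) If the elements of $\Lambda$ contain no derivatives, then $C_\Lambda$ is seminormal. If $X$ is seminormal, then the $\Lambda$ of (ii) contains no derivatives.
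\end{prop}

The proof is in Appendix A. By (iii), the curves of \cite{N1} are all that can be created without derivatives.

The next two propositions explain the appearance of $\sigma(X)$. Let $A$ be the product of the completed local rings of $X$ at its singular points, and let $B=\prod_{i=1}^l\C[[w_i]]$ be its normalization. A singular point is called planar if its embedding dimension is two.

\begin{prop}\label{plane}
There is a finite birational morphism $X\to X_0$, which is an isomorphism on the non-singular part of $X$, such that $X_0$ has only planar singular points and $\delta(X_0)\le\sigma(X)$.
\end{prop}

\begin{prop}\label{family}
There is an irreducible variety of dimension $\sum_Q\lfloor m_Q^2/4\rfloor$ which parametrizes algebraically a family of pairwise distinct $A$-submodules $M\subset B$. They have a fixed finite codimension and satisfy $BM=B$.
\end{prop}

They are proved in Appendices B and C.

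\section{Examples}
\begin{example}
Let $N=1$ and $\lambda(f)=f'(P)+bf(P)$. Then $R_\Lambda=\{f\mid f'(P)=0\}$, so $C_\Lambda$ has an ordinary cusp. By (\ref{theta}), for some constant $b'$,
\[
\tau_\Lambda=e^{q(t)/2+\sum_k t_kr_k(P)}
\Bigl(b'+\sum_kt_kr_k'(P)-\sum_{i=1}^gI_i'(P)\frac{\partial}{\partial e_i}\Bigr)
\theta({\mathcal V}t+e-I(P)).
\]
We have $h(\tau_\Lambda)=g+1$ by Remark \ref{planar-rem} below.
\end{example}

\begin{example}
Consider the solution of \cite{N1} with a general $l\times N$ soliton matrix, $0<N<l$. Its curve has one $l$-fold point, arithmetic genus $g+l-1$ and $\sigma=l(l-1)$. It is a limit of quasi-periodic solutions by Theorem \ref{main2}. Proposition \ref{count} below, applied to an open subset of the Grassmannian of soliton matrices, gives $h(\tau)\ge g+N(l-N)/4$. For $l=2N\ge16$ this exceeds the arithmetic genus. So the limit cannot be obtained by smoothing the curve $C'$ of \cite{N1} itself.
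\end{example}

\begin{example}
Let $X$ have one singular point with $A=\C[[w^m]]+w^{rm}\C[[w]]$, $m\ge2$. A blow-up replaces $r$ by $r-1$. Hence $\delta=r(m-1)$ and $\sigma=m\delta$. The largest value of $h(\tau)-g$ lies between $m\delta/16$ and $m\delta$. It grows linearly in $r$, although the multiplicity of $X$ is fixed.
\end{example}

\begin{example}\label{lines}
Let $X$ have one singular point, consisting of $m\ge2$ general lines through the origin of $\C^d$. One blow-up resolves it, so $\sigma=m(m-1)$. General points impose independent conditions on forms of a given degree. Therefore $\delta=\delta_d(m)$, where
\[
\delta_d(m)=\sum_{j\ge0}\max\Bigl(0,\ m-\binom{j+d-1}{d-1}\Bigr).
\]
For fixed $d$ the ratio $\delta_d(m)/m^{d/(d-1)}$ stays between two positive constants.
\end{example}

\begin{proof}[Proof of Corollary \ref{exponent}]
The second assertion follows from Example \ref{lines} and Theorem \ref{main3} (iii).

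For the first, let $(A_Q,\fm)$ be the completed local ring at an infinitely near singular point. Its embedding dimension is at most $d$, since the blow-ups can be performed in a non-singular ambient space. For a general $x\in\fm$ the blow-up of $A_Q$ is $\bigcup_jx^{-j}\fm^j$, and
\[
\dim\fm^{j+1}/x\fm^j=m_Q-\dim\fm^j/\fm^{j+1}.
\]
So blowing up $Q$ lowers $\delta$ by at least $\delta_d(m_Q)$. Thus $\sum_Qm_Q^{d/(d-1)}$ is at most a constant times $\delta(X)$. Since $2-2/d\ge1$,
\[
\sigma(X)\le\sum_Qm_Q^2\le\Bigl(\sum_Qm_Q^{d/(d-1)}\Bigr)^{2-2/d}.
\]
Now apply Theorem \ref{main3} (ii).
\end{proof}

\section{Proof of Theorem \ref{main1}}
Let $G$ be a Taylor coefficient of $F_N$ in $t$. By (\ref{FN}) it is a skew symmetric element of $(z_1\cdots z_N)^{-n}\C[[z_1,\dots,z_N]]$ for some $n$. The coefficient in $G$ of any monomial in $z_2,\dots,z_N$ is a finite linear combination of Taylor coefficients of $z_1^{-1}Y(z_1)\tau_0$. Hence it lies in the finite dimensional space $H(n)$. By skew symmetry $G\in\bigwedge^NH(n)$, and $\tau_\Lambda$ is well defined.

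The Laurent coefficients of $Y(z)$ are free fermions, and a finite linear combination of them sends a solution to a solution or to zero \cite{DJKM}. On each $H(n)$ the form $\lambda_j$ agrees with a finite linear combination of Laurent coefficients. Therefore $\tau_\Lambda$ is a coefficientwise limit of series satisfying the Pl\"ucker relations. So it is a solution or zero.

We use induction on $N$, the case $N=0$ being trivial. Let $\Lambda'$ be the span of $\lambda_1,\dots,\lambda_{N-1}$. Then
\[
\tau_\Lambda=\lambda_N\bigl(z^{-N}Y(z)\tau_{\Lambda'}\bigr).
\]
The Taylor coefficients of the argument span $W_{\Lambda'}$, on which $\lambda_N$ is not zero. Thus $\tau_\Lambda\ne0$. Next,
\[
z^{-N-1}Y(z)\tau_\Lambda=(\lambda_1\otimes\cdots\otimes\lambda_N\otimes{\rm id})F_{N+1}.
\]
The coefficients of the right hand side lie in $H$, and every $\lambda_j$ annihilates them by skew symmetry. Hence $U_{\tau_\Lambda}\subset z^{N+1}W_\Lambda$. The latter space is a point of UGM, since $W_\Lambda$ has codimension $N$ in $H$. So the two spaces are equal. \qed

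\section{Proof of Theorem \ref{main2} and Theorem \ref{main3} (ii)}
Conditions (a) and (b) are equivalent by Theorem \ref{main1} and Proposition \ref{curves}. The next lemma and Theorem \ref{mm} show that (c) implies (b).

\begin{lemma}\label{gaps}
If $U\in\overline{\CP_h}$, then at most $h$ non-negative integers fail to be orders of elements of $A_U$.
\end{lemma}

\begin{proof}
Let $U_\nu\to U$ with $U_\nu\in\CP_h$, and let $R_\nu\subset V$ be the affine ring of the curve of $U_\nu$. Fix a large $k$. By (\ref{conv}) there are $u_\nu=z^{-k}+\cdots\in U_\nu(k)$ converging to some $u\in U(k)$.

Fix $n\ge0$. The subspace $u_\nu R_\nu(n)$ of $U_\nu(n+k)$ has dimension at least $n+1-h$. By compactness of finite dimensional Grassmannians, a subsequence converges to a subspace of $U(n+k)$. Division by $u_\nu$ preserves coefficientwise convergence, because its leading term is fixed. So $R_\nu(n)$ converges along this subsequence to some $Z\subset V(n)$ with $\dim Z\ge n+1-h$. Passing to the limit in $R_\nu(n)U_\nu(n')\subset U_\nu(n+n')$ for large $n'$, we get $Z\subset A_U$.

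The ring $A_U$ has no element of negative order, since the orders in $U$ are bounded below. The lemma follows from $\dim A_U(n)\ge n+1-h$.
\end{proof}

\begin{lemma}\label{planar}
If $X_0$ has only planar singular points and arithmetic genus $h$, then every solution attached to $X_0$ belongs to $\overline{\CP_h}$.
\end{lemma}

\begin{proof}
Such a curve is the special fiber of a flat family whose other fibers are non-singular of genus $h$ \cite[\S29]{Ha}. A line bundle on $X_0$ is given by a divisor supported at non-singular points, so it extends to the family. By Lemma \ref{cont} the assertion holds for line bundles.

On an integral curve with planar singularities the line bundles are dense in the moduli space of torsion free sheaves of rank one \cite{AIK,Re}. A second application of Lemma \ref{cont} completes the proof.
\end{proof}

Let $\tau$ come from a datum on $X$, and take $X\to X_0$ as in Proposition \ref{plane}. The direct image of $\CF$ on $X_0$ is torsion free of rank one and defines the same point of UGM. By Lemma \ref{planar},
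\[
h(\tau)\le g+\delta(X_0)\le g+\sigma(X).
\]
This proves that (b) implies (c), and it proves Theorem \ref{main3} (ii). \qed

\begin{remark}\label{planar-rem}
If $\CF$ is invertible, then $A_U$ is the affine ring of $X$, and Lemma \ref{gaps} gives $h(\tau)\ge g+\delta(X)$. If moreover $X$ has only planar singular points, equality holds by Lemma \ref{planar}. For such $X$ the maximum in (\ref{intro}) is therefore $g+\delta(X)$, which equals $g+\sigma(X)/2$ by Noether's formula.
\end{remark}

\section{Proof of Theorem \ref{main3} (i) and (iii)}
We begin with two properties of $\overline{\CP_h}$. An operator $\xi\in V\partial_z+V$ defines a vector field $v_\xi$ on the chart $\CU_S$ by
\[
v_\xi(u_r)=\xi u_r-\sum_{r'\in S}[\xi u_r]_{r'}\,u_{r'},
\]
where $[f]_j$ is the coefficient of $z^{-j}$ in $f$. The sum is finite. So $v_\xi$ is a derivation of the polynomial ring $\C[a_{r,j}]$, and each $v_\xi(a_{r,j})$ involves only finitely many coefficients of $\xi$.

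\begin{lemma}\label{ideal}
Let $\CI\subset\C[a_{r,j}]$ be the ideal of polynomials vanishing on $\CP_h\cap\CU_S$. Then $\overline{\CP_h}\cap\CU_S$ is the zero set of $\CI$, and $v_\xi\CI\subset\CI$ for all $\xi$.
\end{lemma}

\begin{proof}
Any finitely many $a_{r,j}$ depend algebraically on $(C,L,p_\infty)$ and on finite jets of $z$ and $\phi$. So the projection of $\CP_h\cap\CU_S$ to these coordinates is constructible, and its Zariski closure equals its ordinary closure. A zero of $\CI$ can therefore be approximated by points of $\CP_h$ in any finite set of coordinates. This proves the first assertion.

Let $U\in\CP_h$. Regluing the formal disc at $p_\infty$ by $1+\epsilon\xi$, $\epsilon^2=0$, gives a first order deformation of the non-singular datum. Its point is $(1+\epsilon\xi)U$ \cite{ADKP,KNTY}. Deformations of non-singular data are unobstructed. Hence $v_\xi G$ vanishes at $U$ for every $G\in\CI$.
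\end{proof}

Let $B=\prod_{i=1}^l\C[[w_i]]$, $w=(w_1,\dots,w_l)$, and fix $c\ge1$. Consider subspaces $M$ such that
\begin{equation}\label{M}
w^cB\subset M\subset B,\qquad BM=B,\qquad \dim B/M=N.
\end{equation}
A {\it frame} of genus $g$ consists of a non-singular triple $(C,L,p_\infty)$ of genus $g$ with $\chi(L)=0$, distinct points $P_1,\dots,P_l\ne p_\infty$, and $c$-jets of coordinates $w_i$ and of trivializations of $L$ at the $P_i$. The frames of genus $g$ form an irreducible family. A frame and $M$, together with a choice of $z$ and $\phi$, define the point
\begin{equation}\label{framed}
U=z^{N+1}W,\qquad W=\{f\in H\mid\text{the expansion of $f$ at $(P_i)$ lies in $M$}\}.
\end{equation}
By the construction in Appendix A every datum has this form, with $M$ isomorphic to the product of the completed stalks of $\CF$ at the singular points. Two data with isomorphic completed local rings and stalks are given by the same $M$ and two frames. Thus Theorem \ref{main3} (i) follows from the next proposition.

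\begin{prop}\label{local}
Whether the point (\ref{framed}) belongs to $\overline{\CP_h}$ depends only on $g$ and $M$.
\end{prop}

\begin{proof}
The choice of $z$ and $\phi$ is irrelevant, since their changes preserve $\CP_h$. Any two frames are joined by a chain of holomorphic families over small discs. Take one such family, with parameter $s$. Choose the coordinates and trivializations at $p_\infty$ and at the $P_i$ holomorphically in $s$, and let $U_s$ be the corresponding points. The set of $s$ with $U_s\in\overline{\CP_h}$ is closed. It suffices to show that it is open.

We first lift $\partial_s$ to a first order differential operator $\nabla$ on the family of line bundles. We require that $\nabla$ be holomorphic except for a pole along $p_\infty$, and that it agree with $\partial_s$ modulo $w_i^c$ in the coordinate and trivialization at $P_i$. Such lifts exist locally. Two of them differ by a section of ${\mathcal E}(np_\infty-c\sum P_i)$, where ${\mathcal E}$ is the vector bundle of operators of order at most one along the fibers. For large $n$ this bundle has no $H^1$ on the fibers. So $\nabla$ exists over a neighborhood of any given $s$.

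Since $M$ is independent of $s$, the operator $\nabla$ preserves the condition in (\ref{framed}). At $p_\infty$ write
\[
z^{N+1}\nabla z^{-N-1}=\partial_s+\xi_s,\qquad \xi_s\in V\partial_z+V.
\]
For the basis (\ref{chart}) of $U_s$ we get $\partial_su_r+\xi_su_r\in U_s$. The series $\partial_su_r$ has no term $z^{-r'}$ with $r'\in S$. Hence $\partial_su_r=-v_{\xi_s}(u_r)$, and
\[
\frac{d}{ds}G(U_s)=-(v_{\xi_s}G)(U_s)\qquad\text{for }G\in\C[a_{r,j}].
\]
If $G\in\CI$, then by Lemma \ref{ideal} $v_{\xi_s}G$ is a finite combination of elements of $\CI$ with coefficients holomorphic in $s$.

Suppose that $U_{s_0}\in\overline{\CP_h}$. The germs $G(U_s)$, $G\in\CI$, generate a proper ideal of $\C\{s-s_0\}$ which is stable under $d/ds$. This ideal is zero. By Lemma \ref{ideal}, $U_s\in\overline{\CP_h}$ for $s$ near $s_0$.
\end{proof}

\begin{prop}\label{count}
Let an irreducible variety $T$ parametrize algebraically a family of pairwise distinct subspaces (\ref{M}). For $M$ in a non-empty Zariski open subset of $T$ and for every frame of genus $g$, the solution of (\ref{framed}) satisfies
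\[
h(\tau)\ge g+\tfrac14\dim T .
\]
\end{prop}

\begin{proof}
By Lemma \ref{ideal} and Proposition \ref{local}, the condition $U\in\overline{\CP_h}$ defines a Zariski closed subset of $T$ which is independent of the frame. We assume that it is all of $T$ and prove $\dim T\le4(h-g)$.

First we remove the infinitely many parameters of $z$ and $\phi$. Fix $k>\max(h,g+lc)$. Call $U$ {\it normalized} if it contains $z^{-k}$ and $z^{-k-1}$. Let $u,u'$ be sections of $\CF$ on $X\setminus\{p_\infty\}$ with poles of exact orders $k+1$ and $k+2$. There is a unique choice of $z$ and $\phi$ for which $zu=z^{-k}$ and $zu'=z^{-k-1}$; in particular $z=u/u'$. So the normalized data on $(X,\CF,p_\infty)$ correspond to pairs $(u,u')$ modulo a common factor. These pairs depend on $(k+1)+(k+2)-1=2k+2$ parameters.

Normalized data have no non-trivial automorphisms. The non-singular ones of genus $h'\le h$ therefore form an algebraic family of dimension
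\[
(3h'-2)+h'+(2k+2)=4h'+2k.
\]
For $h'=0$ the term $-2$ accounts for the automorphisms of $({\mathbb P}^1,p_\infty)$. It follows that any $4h+2k+1$ of the coordinates $a_{r,j}$ satisfy a non-trivial polynomial relation on the normalized points of $\CP_h\cap\CU_S$.

These relations also hold at every normalized point $U$ of the form (\ref{framed}) with $M\in T$. Indeed, let $U_\nu\to U$ with $U_\nu\in\CP_h$. We have $U+V(k)=V$ by the choice of $k$. By (\ref{conv}) there are elements of $U_\nu(k)$ and $U_\nu(k+1)$ which tend to $z^{-k}$ and $z^{-k-1}$. The changes of coordinate and trivialization which normalize $U_\nu$ by these elements tend to the identity. So $U$ is a limit of normalized points of $\CP_h$.

Let $\widetilde T$ be the space of triples formed by a frame, a member $M$ of $T$ and a pair $(u,u')$, up to isomorphism. Let $\rho$ be the number of parameters of the points $P_i$ and their jets. Then
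\[
\dim\widetilde T=4g+2k+\rho+\dim T .
\]
The fibers of $\widetilde T\to{\rm UGM}$ have dimension at most $\rho$. In fact the ratios of elements of $U$ generate the function field of $C$ inside $V$, which determines $C$, $p_\infty$ and $z$. Since $BM=B$ we have $H=RW$, which determines $L$ and $(u,u')$. Once the $P_i$ and their jets are chosen, $M/w^cB$ is the image of $W$.

Restrict to an open subset of $\widetilde T$ which is mapped into one chart. The $a_{r,j}$ are regular functions there. By the Noetherian property, finitely many of them define a map with the same fibers as all of them. Hence $4g+2k+\dim T$ of the coordinates are algebraically independent on $\widetilde T$. Comparing with the relations above we get $4g+2k+\dim T\le4h+2k$.
\end{proof}

Take for $T$ the family of Proposition \ref{family}, and choose $c$ with $w^cB\subset A$. Then $w^cB=w^cBM\subset M$, so (\ref{M}) holds. Take a frame on the normalization of $X$ whose $P_i$ and $w_i$ are those used in the definition of $B$. Each $M$ is an $A$-module, so (\ref{framed}) comes from a datum on $X$. Proposition \ref{count} gives the first inequality of Theorem \ref{main3} (iii). The second follows from $\lfloor m^2/4\rfloor\ge m(m-1)/4$. \qed

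\appendix

\section{Proof of Proposition \ref{curves}}
(i) Let ${\mathfrak c}\subset R$ be the ideal of functions vanishing to a sufficiently high order at the points which occur in $\Lambda$. Then ${\mathfrak c}H\subset W_\Lambda$. Hence ${\mathfrak c}\subset R_\Lambda$, and $R_\Lambda$ has finite codimension. Let $\pi:C\to C_\Lambda$ be the normalization. The conditions $\Lambda$ define a subsheaf of colength $N$ in $\pi_*L(Np_\infty)$. It is torsion free of rank one and has $\chi=0$. With the trivialization $z^N\phi$ its point of UGM is $z^{N+1}W_\Lambda$.

\medskip\noindent
(ii) Let $\pi:C\to X$ be the normalization and $\tilde L$ the line bundle $\pi^*\CF/\text{torsion}$. Then $\CF\subset\pi_*\tilde L$, and the quotient is supported at the singular points. Let $N$ be its length. A general element of a stalk of $\CF$ generates the stalk of $\pi_*\tilde L$ over $\pi_*{\mathcal O}_C$. Hence $N\le\delta(X)$.

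Set $L=\tilde L(-Np_\infty)$, so that $\chi(L)=0$, and trivialize it by $z^{-N}\phi$. Let $\Lambda$ be the annihilator of the subspace $H^0(X\setminus\{p_\infty\},\CF)$ of $H$. Then $\Lambda\subset\CD$, $\dim\Lambda=N$, $RW_\Lambda=H$, and the point of the datum is $z^{N+1}W_\Lambda$. If $\CF$ is invertible its endomorphism sheaf is ${\mathcal O}_X$, so $C_\Lambda=X$.

\medskip\noindent
(iii) If there are no derivatives, we can take for ${\mathfrak c}$ the ideal of functions vanishing at $P_1,\dots,P_l$. Then $R_\Lambda/{\mathfrak c}$ is a subalgebra of $\C^l$. Every such subalgebra is defined by equating the coordinates within the blocks of a partition, so $C_\Lambda$ is seminormal. Conversely, the affine ring of a seminormal $X$ contains such an ideal ${\mathfrak c}$. Then ${\mathfrak c}H={\mathfrak c}W_\Lambda\subset W_\Lambda$, so the elements of $\Lambda$ depend only on values. \qed

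\section{Proof of Proposition \ref{plane}}
We use the ideal of double points, which is a classical tool for plane projections (cf.\ \cite{BGG}). Set
\[
{\mathcal B}=\prod_{i,j=1}^l\C[[w_i,w_j']].
\]
For $f=(f_i)\in B$ we write $f$ and $\bar f$ for the elements $(f_i(w_i))$ and $(f_j(w_j'))$ of ${\mathcal B}$. Define $Df\in{\mathcal B}$ by
\[
(Df)_{i,i}=\frac{f_i(w_i)-f_i(w_i')}{w_i-w_i'},\qquad
(Df)_{i,j}=f_i(w_i)-f_j(w_j')\quad(i\ne j).
\]
Then
\begin{equation}\label{leibniz}
D(f\varphi)=f\,D\varphi+\bar\varphi\,Df .
\end{equation}
For a subalgebra $A\subset B$ of finite codimension let $\fd(A)$ be the ideal generated by all $Df$, $f\in A$. By (\ref{leibniz}) it is enough to take topological generators $f$ of $A$. This ideal has finite colength, since $A$ contains $w_i^c$ and $w_i^{c+1}$ for large $c$.

Let $\fa,\fb$ be ideals of finite colength in ${\mathcal B}$. Their mixed multiplicity is
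\[
\mu(\fa,\fb)=\dim{\mathcal B}/(\alpha,\beta),
\]
where $\alpha$ and $\beta$ are general linear combinations of generators of $\fa$ and $\fb$. Set $\mu(\fa)=\mu(\fa,\fa)$. On each factor of ${\mathcal B}$ we have Teissier's inequality $\mu(\fa,\fb)^2\le\mu(\fa)\mu(\fb)$ \cite{T}, \cite[Ch.~17]{HS}. Therefore
\begin{equation}\label{teissier}
2\mu(\fa,\fb)\le\mu(\fa)+\mu(\fb).
\end{equation}
If the branches $i$ and $j$ belong to different local factors of $A$, then $\fd(A)$ is the unit ideal on the factor $(i,j)$. So $\mu(\fd(A))$ is additive over the local factors of $A$.

In the next two lemmas $A$ is local with maximal ideal $\fm$ and multiplicity $m$. A general element of $\fm$ means a general linear combination of fixed generators.

\begin{lemma}\label{proj}
For general $x,y\in\fm$, the subalgebra $A_0=\C[[x,y]]$ of $A$ satisfies $2\dim B/A_0=\mu(\fd(A))$.
\end{lemma}

\begin{proof}
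By definition $\mu(\fd(A))=\dim{\mathcal B}/(Dx,Dy)$. Since this is finite, $(x,y)$ maps the branches birationally onto distinct plane branches. The factor $(i,j)$, $i\ne j$, contributes the intersection number of the two plane branches. For the factor $(i,i)$ choose $w_i$ so that $x_i=w_i^{m_i}$. Its contribution is
\[
\sum_{\zeta^{m_i}=1,\ \zeta\ne1}\bigl({\rm val}(y_i(w_i)-y_i(\zeta w_i))-1\bigr),
\]
where val is the order of vanishing. This is the classical expression for twice the delta invariant of a plane branch. The sum of all contributions is $2\dim B/A_0$.
\end{proof}

\begin{lemma}\label{blow}
Let $A'$ be the blow-up of $A$. Then
\[
\mu(\fd(A))\le2m(m-1)+\mu(\fd(A')).
\]
\end{lemma}

\begin{proof}
Write $\fd=\fd(A)$ and $\fd'=\fd(A')$. Let $x\in\fm$ be general. Then $A'$ is topologically generated by $x$ and the $f/x$, $f\in\fm$, and the orders of vanishing $m_i$ of $x$ add up to $m$. By (\ref{leibniz}), $Df\equiv x\,D(f/x)$ modulo $Dx$. Hence
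\[
\fd=(Dx)+x\,\fd'.
\]
On the curve $\Gamma$ defined by $Dx=0$ the ideal $\fd$ is thus the product of $(x)$ and $\fd'$.

The intersection number of $\Gamma$ with a general element of an ideal is additive under products of ideals. Since $Dx$ is a general element of $\fd$, and $\fd'$ does not depend on $x$, we obtain
\[
\mu(\fd)=\dim{\mathcal B}/(Dx,x)+\mu(\fd,\fd').
\]
The first term is $\sum_{i\ne j}m_im_j+\sum_im_i(m_i-1)=m(m-1)$. By (\ref{teissier}),
\[
\mu(\fd)\le m(m-1)+\tfrac12\mu(\fd)+\tfrac12\mu(\fd'),
\]
which is the assertion.
\end{proof}

Since $\fd(B)={\mathcal B}$, repeated use of Lemma \ref{blow} gives $\mu(\fd(A))\le2\sigma(X)$ for the ring $A$ of section 4. At each singular point of $X$ replace the completed local ring by the subalgebra $A_0$ of Lemma \ref{proj}. These subalgebras have finite codimension, so they define a curve $X_0$ and a morphism $X\to X_0$. The singular points of $X_0$ are planar, and $\delta(X_0)=\mu(\fd(A))/2\le\sigma(X)$. \qed

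\section{Proof of Proposition \ref{family}}
Let $Q$ be a point of $X$ or of one of its blow-ups, $A_Q$ its completed local ring and $B_Q$ the normalization of $A_Q$. Set $k_Q=\lceil m_Q/2\rceil$. We construct a local ring $R_Q$ with $A_Q\subset R_Q\subset B_Q$, following the construction of the Arf closure \cite{Li}. At the same time we construct an irreducible family $T_Q$ of pairwise distinct $R_Q$-submodules $M\subset B_Q$. They will have a fixed finite codimension, satisfy $B_QM=B_Q$, and be generated by $k_Q$ elements.

If $Q$ is non-singular, take $R_Q=B_Q$ and $T_Q=\{B_Q\}$.

Let $Q$ be singular, and let $x$ be a general element of the maximal ideal $\fm$ of $A_Q$. The blow-up is $A'=\prod A_{Q'}$, where $Q'$ runs over the points above $Q$. We have $\fm\subset xA'$ and $m_{Q'}\le m_Q$. By induction on the number of blow-ups we may assume that $R_{Q'}$ and $T_{Q'}$ are constructed. Set
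\[
R'=\prod R_{Q'},\qquad R_Q=\C+xR'.
\]
Then $R_Q$ is a local ring which contains $A_Q$, and its maximal ideal is $xR'$.

Take $M'=\prod M_{Q'}$ with $M_{Q'}\in T_{Q'}$. Since $M'$ has finite codimension in $B_Q$,
\[
\dim M'/xM'=\dim B_Q/xB_Q=m_Q .
\]
Since $k_{Q'}\le k_Q$, the module $M'$ is generated over $R'$ by $k_Q$ elements. So the $k_Q$-dimensional subspaces $Z$ which generate $M'/xM'$ over $R'$ form a non-empty open subset of the Grassmannian.

For such a $Z$ let $M\subset M'$ be its inverse image. Then $R'M=M'$. It follows that $B_QM=B_Q$, and that $M$ determines $M'$ and $Z$. Moreover $xR'M=xM'\subset M$. Hence $M$ is an $R_Q$-module with $M/xR'M=Z$, and by Nakayama's lemma it is generated by $k_Q$ elements.

Let $T_Q$ be the set of pairs $(M',Z)$. It is open in a Grassmann bundle over $\prod T_{Q'}$, whose fibers have dimension $k_Q(m_Q-k_Q)=\lfloor m_Q^2/4\rfloor$. This completes the induction. The product of the $T_Q$ over the singular points of $X$ is the required family. \qed

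\end{document}
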